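# A short proof of the generalized optimal degeneration theorem for Fano varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** L. Wang proved that the $\mathbf H^g$-invariant of a log Fano pair has a unique minimizing valuation, and that this valuation induces a $g'$-weighted K-semistable special degeneration. We give a short proof, obtaining the minimizer as a limit of solutions of finite-dimensional problems. The proof does not use boundedness of complements, ACC theorems, special test configurations, geodesic convexity, or the higher rank finite generation theorem.

## 1. Introduction

Let $(X,\Delta)$ be a log Fano pair of dimension $n\ge1$ over an algebraically closed field $\Bbbk$ of characteristic $0$. Put $L=-(K_X+\Delta)$, fix $l_0$ with $l_0L$ Cartier, and write
$$R=\bigoplus_{m\in l_0\mathbb N}R_m,\qquad R_m=H^0(X,mL),\qquad N_m=\dim R_m .$$
All filtrations of $R$ are multiplicative and linearly bounded. For a filtration $\mathcal F$, let $I^{(t)}_\bullet$ be the sequence of base ideals of the $\mathcal F^{mt}R_m$, and let $\mathrm{DH}_{\mathcal F}$ be its Duistermaat–Heckman probability measure. Set
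$$\mu(\mathcal F)=\sup\{t:\operatorname{lct}(X,\Delta;I^{(t)}_\bullet)\ge1\},\qquad 
\mathbf H^g(\mathcal F)=\log\int g(\mu(\mathcal F)-t)\,\mathrm{DH}_{\mathcal F}(dt).$$

A quasi-monomial valuation $v$ is *special* if $\operatorname{gr}_vR$ is finitely generated and $(X_v,\Delta_v)$ is klt. Here $X_v=\operatorname{Proj}\operatorname{gr}_vR$, and $\Delta_v$ is obtained by replacing each component of $\Delta$ by the divisor defined by its initial ideal. The grading by $v$ gives an action of a torus $T$ on $X_v$ and a real coweight $\xi_v$.

A log Fano pair with a $T$-action and a coweight $\xi$ is *$g'$-weighted K-semistable* if
$$\int g'(-x)\,(\mu(\mathcal G)-y)\,\mathrm{DH}_{\xi,\mathcal G}(dx\,dy)\ge0 \tag{1}$$
for every $T$-invariant filtration $\mathcal G$ of its anticanonical ring. The measure is the limit distribution of $(\langle\alpha,\xi\rangle/m,\ \operatorname{ord}_{\mathcal G}(s)/m)$, where $s$ runs through a $\mathcal G$-compatible eigenbasis in degree $m$ and $\alpha$ is the canonical weight of $s$. These are the definitions of [W].

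**Theorem.** *Let $g:\mathbb R\to\mathbb R$ be a $C^2$ function with $g,g',g''>0$.*

1. *There is a unique valuation $v$ whose filtration $\mathcal F_v$ minimizes $\mathbf H^g$ among all filtrations. Every minimizing filtration is equivalent to a shift of $\mathcal F_v$.*
2. *The valuation $v$ is special.*
3. *The triple $(X_v,\Delta_v,\xi_v)$ is $g'$-weighted K-semistable.*
4. *If $g$ is smooth, this triple has a unique $g'$-weighted K-polystable special degeneration. When $\Bbbk=\mathbb C$, that degeneration admits a $g'$-soliton.*

This contains [W, Theorem 1.1], where $g$ is smooth, positive, strictly increasing and log-convex. Indeed, such a $g$ has $g'>0$ and $g''\ge (g')^2/g>0$.

### Previous proofs

For $g=e^x$ the theorem is due to Han–Li [HL2] and Blum–Liu–Xu–Zhuang [BLXZ]. Wang [W] proves parts 1–3 for log-convex $g$ by extending their method, and obtains part 4 by quoting their results. We obtain part 4 in the same way, so our claims of simplification concern parts 1–3.

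The recent version for Fano fibration germs [HMQWZ] follows the same route. Other proofs of the higher rank finite generation theorem of [LXZ] were given by Xu–Zhuang [XZ] and Chen [C]. These replace one ingredient and leave the others in place.

### What is new

| Step | Previous proofs | This proof |
|---|---|---|
| Existence | MMP on test configurations [LX], boundedness of complements [B], invariance of log plurigenera | A Cauchy sequence |
| Uniqueness | Geodesic convexity of $\mu$ | Taylor's inequality for $g$ |
| Quasi-monomiality | Boundedness of complements | A dimension count |
| Finite generation | Weighted $\delta$-invariants, ACC, special complements, [LXZ] | A density argument and one application of [BCHM] |
| Semistability | A weighted version of [LX] | Parts 1 and 2 applied to $X_v$ |

The proof rests on one notion. A valuation is *pinned* if it is singled out by finitely many inequalities between log discrepancies. Pinned valuations are special (§3). The degree $m$ approximation of $\mathbf H^g$ has a pinned minimizer $v_m$, and the $v_m$ converge to the minimizer $v$ (§4). Two counting arguments show that $v$ is itself pinned (§5).

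For parts 1–3, the minimal model program enters only through two facts from [BCHM, Corollaries 1.4.3 and 1.3.2]:

- Finitely many exceptional divisors of log discrepancy at most $1$ over a klt pair are precisely the exceptional divisors of some projective $\mathbb Q$-factorial model.
- A $\mathbb Q$-factorial projective variety of Fano type is a Mori dream space.

The other inputs are standard facts about valuations, singularities of pairs and Okounkov bodies, recalled where they are used.

Several ideas are borrowed. Compatible and weighted basis divisors come from [BlJ, AZ, LXZ, BLXZ]. Lemma 2 is an elementary form of the equivalence of metrics in [BoJ, Corollary E]. The multigraded Rees construction in §3 is the one used in [XZ, C]. Perturbing $v$ by a valuation on $X_v$, as in §6, follows [HL2].

## 2. Norms and counting

A *section* is a nonzero element of some $R_m$ with $m>0$. In limits, and in statements for $m\gg0$, the degree $m$ runs through the sequence $l_0\,j!$.

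Let $A=A_{X,\Delta}$ be the log discrepancy. Let $\mathcal V=\mathcal V(X)$ be the set of valuations with $A<\infty$, including the trivial one. For $w\in\mathcal V$ and a section $s\in R_m$, put
$$a_w(s)=A(w)-w(s)/m .$$
This is the log discrepancy of $w$ for $(X,\Delta+\frac1m\operatorname{div}s)$. It has the following immediate properties.

- $a_{\lambda w}=\lambda a_w$ for $\lambda\ge0$.
- $a_w(ss')$ is the average of $a_w(s)$ and $a_w(s')$, weighted by degree.
- $A(w)=\sup a_w$, and the supremum is attained on any set of sections with no common zero.

Define a metric on $\mathcal V$ by $d(w,w')=\sup_s|a_w(s)-a_{w'}(s)|$. We use two standard facts [JM, §5; BlJ, §§3–4].

**(V1)** Let $(Y,E)$ be a log resolution of $(X,\Delta+\sum\operatorname{div}s_i)$, where $E$ is the reduced sum of the exceptional divisors and strict transforms. Its monomial valuations form a finite cone complex $\mathrm{QM}(Y,E)$. On each cone, $A$ and $w\mapsto w(s_i)$ are rational linear functions. The retraction $\rho$ onto this complex satisfies
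$$a_w(s_i)-a_{\rho(w)}(s_i)=A(w)-A(\rho(w))\ge0,$$
with equality only if $\rho(w)=w$. Moreover $A=\sup_\rho A\circ\rho$, and $A$ is lower semicontinuous.

**(V2)** There is an integer $C_0\ge1$ with $w(s)\le C_0\,mA(w)$ for all $w\in\mathcal V$ and all sections $s\in R_m$.

A *norm* is a bounded function $a$ on sections with $a(cs)=a(s)$ for $c\in\Bbbk^*$ and $a(s+s')\le\max(a(s),a(s'))$ in each degree. Examples are $a_w$ and
$$a_{\mathcal F}(s)=\mu(\mathcal F)-\operatorname{ord}_{\mathcal F}(s)/m .$$
A linearly independent family $(s_i)$ in $R_m$ is *orthogonal* if $a(\sum c_is_i)=\max_{c_i\ne0}a(s_i)$. For $a_w$, this means that the initial forms of the $s_i$ in $\operatorname{gr}_wR$ are linearly independent. Any two norms have a common orthogonal basis [AZ, Lemma 3.1].

Put
$$\beta_m(a)=\min_{\text{bases }(s_i)\text{ of }R_m}\ \frac1{N_m}\sum_i g(a(s_i)).$$
Every orthogonal basis attains the minimum. Write $\beta_m(w)=\beta_m(a_w)$. By the definition of the Duistermaat–Heckman measure,
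$$\beta_m(a_{\mathcal F})\to e^{\mathbf H^g(\mathcal F)},\qquad \beta_m(w)\to\beta(w):=\int g(A(w)-t)\,\mathrm{DH}_{\mathcal F_w}(dt).$$

**Lemma 1.** *Let $(s_i)$ be a basis of $R_m$ orthogonal for both $a$ and $a'$, and let $c\in\mathbb R$. The $s_i$ with $(a-a')(s_i)<c$ span a subspace on which $a-a'<c$. Consequently, if $a-a'\ge c$ on a subspace $U$, then at least $\dim U$ of the $s_i$ satisfy $(a-a')(s_i)\ge c$.*

*Proof.* The first claim follows from orthogonality. The subspace in question meets $U$ only in $0$, which gives the second. ∎

**Lemma 2.** *Put $\theta=5^{-n}$. Let $a,a'$ be norms, each of the form $s\mapsto c-w(s)/\deg s$ for a constant $c$ and a valuation $w$. Suppose $d=\sup|a-a'|>0$. After possibly exchanging $a$ and $a'$, for $m\gg0$ there is a subspace $U\subset R_m$ with $\dim U\ge\theta N_m$ on which $a-a'\ge d/4$.*

*Proof.* Choose a section $s\in R_k$ with, say, $(a-a')(s)\ge2d/3$. On $U=s^{3m/(4k)}R_{m/4}$ we have $a-a'\ge\frac34\cdot\frac{2d}3-\frac d4=\frac d4$. Also $N_{m/4}/N_m\to4^{-n}$. ∎

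**Lemma 3.** *There is a constant $C$ such that, with $\mathcal V_C=\{A\le C\}$:*

*(a) for $m\gg0$ we have $\beta_m\ge g(0)+1$ outside $\mathcal V_C$, and hence the same holds for $\beta$;*

*(b) $\beta\le\beta_m+o(1)$ uniformly on $\mathcal V_C$.*

*Proof.* (a) Put $q=2C_0$. Given $w$, choose $s$ of degree $m-m/q$ with $w(s)=0$. By (V2), $a_w\ge A(w)/2$ on $sR_{m/q}$. Lemma 1, with $a'=0$, gives $\beta_m(w)\ge(2q)^{-n}g(A(w)/2)$. Since $g$ is convex and strictly increasing, $g(x)\to\infty$ as $x\to\infty$.

(b) Fix a flag valuation $\nu$, with Okounkov body $O$. Let $G_w\ge0$ be the concave transform of $\mathcal F_w$ [BC]. The function $\psi_w=g(A(w)-G_w)$ is convex, takes values in $[0,g(C)]$, and has mean $\beta(w)$ on $O$. Using an $a_w$-orthogonal basis with distinct values of $\nu$, we see that $\beta_m(w)$ is at least the mean of $\psi_w$ on $\frac1m\nu(R_m\setminus0)$.

These finite sets equidistribute in $O$. Uniformly bounded convex functions are equi-Lipschitz on compact subsets of the interior, so the means converge uniformly in $w$. (Compare [BlJ, §2].) ∎

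By (V2), the values of the $a_w$ with $w\in\mathcal V_C$ lie in a fixed compact interval. Fix positive constants such that, on this interval,
$$\gamma\le g'\le\gamma',\qquad g''\ge2\kappa .$$

The next lemma is well known. We include its proof, which also appears in [W].

**Lemma 4.** *We have $\mu(\mathcal F_w)\le A(w)$ for $w\in\mathcal V$. For every filtration $\mathcal F$ and every $\varepsilon>0$, there is $w\in\mathcal V$ with $a_w\le a_{\mathcal F}+\varepsilon$.*

*Proof.* For $\mathcal F_w$ we have $w(I^{(t)}_\bullet)\ge t$, which gives the first claim.

For the second, put $t=\mu(\mathcal F)+\varepsilon$ and $\lambda_{\max}=\sup_s\operatorname{ord}_{\mathcal F}(s)/\deg s$. If $t\ge\lambda_{\max}$, take $w$ trivial. Otherwise, by the definition of $\mu$, some $w$ satisfies $A(w)<f(t)$, where $f(y)=w(I_\bullet^{(y)})$.

The function $f$ is nondecreasing, vanishes for $y\ll0$, and is finite and convex for $y<\lambda_{\max}$. So it has a supporting line of positive slope at $t$. Rescale $w$ to make the slope $1$. Then $f(y)\ge A(w)+y-t$ for all $y\le\lambda_{\max}$. For a section $s\in R_m$, take $y=\operatorname{ord}_{\mathcal F}(s)/m$ and use $w(s)/m\ge f(y)$. ∎

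## 3. Pinned valuations are special

**Definition.** A finite set $S$ of sections *pins* $v\in\mathcal V$ if $v$ is the only $w\in\mathcal V$ with $a_w\le a_v$ on $S$. We call $v$ *pinned* if such a set exists.

Write $\bar s\in\operatorname{gr}_vR$ for the initial form of $s$. On the Proj of a finitely generated graded domain, a nonzero homogeneous element $f$ defines a $\mathbb Q$-Cartier divisor $\operatorname{div}f=\frac1j\operatorname{div}f^j$, with $j$ sufficiently divisible.

**Proposition 5.** *A pinned valuation $v$ is special. The pair $(X_v,\Delta_v)$ is log Fano, and its anticanonical ring is $\operatorname{gr}_vR$ in sufficiently divisible degrees. For $s$ of such a degree $m$, the canonical weight $\alpha$ of $\bar s$ satisfies $\langle\alpha,\xi_v\rangle=-m\,a_v(s)$.*

*Moreover, for any sections $s_1,\dots,s_q$ the following hold.*

*(a) Given $u\in\mathcal V(X_v)$ and a sufficiently small $\varepsilon>0$, there is $w\in\mathcal V(X)$ with $a_w(s_i)\le a_v(s_i)+\varepsilon\,a_u(\bar s_i)$ for all $i$.*

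*(b) If $c_i\ge0$ and $(X_v,\Delta_v+\sum c_i\operatorname{div}\bar s_i)$ is lc, then so is $(X,\Delta+\sum c_i\operatorname{div}s_i)$.*

*Proof.* If $v$ is trivial, everything is clear, with $w=\varepsilon u$ in (a). Assume that $v$ is nontrivial. We may enlarge a pinning set and replace its members by powers. So we may assume that $S=\{s_1,\dots,s_q\}\subset R_l$ pins $v$ and has no common zero.

**Step 1: a cone of pinned valuations.** Take $(Y,E)$ as in (V1). Then $v\in\mathrm{QM}(Y,E)$. Also by (V1), to test whether $S$ pins a point of $\mathrm{QM}(Y,E)$, it suffices to use competitors $w\in\mathrm{QM}(Y,E)$.

Let $\tau$ be the cone containing $v$ in its relative interior. By Fourier–Motzkin elimination, the points of $\tau$ pinned by $S$ are described by a finite Boolean combination of homogeneous rational linear inequalities. They therefore include a neighbourhood of $v$ in the smallest rational subspace containing $v$.

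Hence there are linearly independent integral points $v_1,\dots,v_r\in\tau$, with $A(v_j)\in\mathbb Z$, such that:

- $S$ pins $v_\zeta:=\sum\zeta_jv_j$ for every $\zeta\in\mathbb R^r_{\ge0}$;
- $v=v_\xi$, where $\xi_1,\dots,\xi_r$ are positive and linearly independent over $\mathbb Q$.

For $\zeta=0$, the first assertion holds because $\max_S a_w=A(w)$.

**Step 2: the Rees algebra.** Fix $w\in\mathcal V$. Comparing $\lambda w$ with $v_\zeta$ gives
$$\max_i\Big(\lambda\,a_w(s_i)-\sum_j\zeta_j\,a_{v_j}(s_i)\Big)\ge0\qquad\text{for all }(\lambda,\zeta)\in\mathbb R_{\ge0}^{r+1}.$$
By the minimax theorem, there is a probability vector $p$ with
$$\sum_ip_i\,a_w(s_i)\ge0,\qquad \sum_ip_i\,a_{v_j}(s_i)\le0\quad\text{for all }j.$$
The second set of conditions defines a rational polytope independent of $w$, and we may take $p$ to be one of its vertices.

Let $k$ clear the denominators of these vertices. The corresponding monomials $\prod s_i^{kp_i}$ span a linear system $M\subset R_{kl}$. The pair $(X,\Delta+\frac1{kl}|M|)$ is lc, and $a_{v_j}\le0$ on $M$. By Bertini, a general member of $M$ gives $\Gamma\sim_{\mathbb Q}L$ such that $(X,\Delta+\Gamma)$ is lc and every $v_j$ is an lc place.

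Apply [BCHM] to the log Fano pair $(X,\Delta+(1-\epsilon)\Gamma)$ with $0<\epsilon\ll1$. We find that the $v_j$ are multiples of prime divisors on a single model of Fano type, which is a Mori dream space. So the extended Rees algebra
$$\mathcal R=\bigoplus_{m,\ b\in\mathbb Z^r}\{s\in R_m:\ v_j(s)\ge mA(v_j)-b_j\text{ for all }j\}\,t^b\ \subset R[t_1^{\pm1},\dots,t_r^{\pm1}]$$
is finitely generated.

**Step 3: the total space.** The algebra $\mathcal R$ is cut out in $R[t^{\pm1}]$ by the conditions $\operatorname{ord}_j\ge0$, where $\operatorname{ord}_j$ is the graded $\mathbb Z$-valued valuation
$$\operatorname{ord}_j(st^b)=b_j+v_j(s)-mA(v_j).$$
So $\mathcal R$ is normal, and $t_j\mathcal R=\{\operatorname{ord}_j>0\}$ is prime.

Let $\mathcal X=\operatorname{Proj}\mathcal R\to\mathbb A^r$. Over $\mathbb G_m^r$ it is $X\times\mathbb G_m^r$, and the complement is the union of the prime Cartier divisors $\mathcal X_j=\{t_j=0\}$. Let $\Delta_{\mathcal X}$ be the closure of $\Delta\times\mathbb G_m^r$, and put
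$$\mathcal B=\Delta_{\mathcal X}+\sum\mathcal X_j\ \text{ on }\mathcal X,\qquad \Theta=\Delta\times\mathbb A^r+H\ \text{ on }X\times\mathbb A^r,$$
where $H=\{t_1\cdots t_r=0\}$.

For $\sigma=st^b\in\mathcal R$ of degree $m>0$, consider the rational $m$-canonical form
$$\omega_\sigma=\sigma^{-1}\Big(\frac{dt_1}{t_1}\wedge\dots\wedge\frac{dt_r}{t_r}\Big)^m.$$
On $X\times\mathbb A^r$ we have $-\frac1m\operatorname{div}\omega_\sigma=\Theta+\frac1m\operatorname{div}\sigma$. The log discrepancy of this sub-pair along $\mathcal X_j$ is $a_{v_j}(s)-b_j/m=-\operatorname{ord}_j(\sigma)/m$. Hence on $\mathcal X$ we have $-\frac1m\operatorname{div}\omega_\sigma=\mathcal B+\frac1m\operatorname{div}\sigma$.

Thus $-(K_{\mathcal X}+\mathcal B)\sim_{\mathbb Q}\mathcal O_{\mathcal X}(1)$, and the two sub-pairs are crepant. Explicitly, let $W$ be a valuation centred on $\mathcal X$ with finite log discrepancy. Put $w=W|_{\Bbbk(X)}$ and $\zeta_j=W(t_j)$. Then
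$$A_{\mathcal X,\mathcal B}(W)-\frac{W(\sigma)}m=a_w(s)-\frac{\langle b,\zeta\rangle}m+e(W),\qquad e(W):=A_{X\times\mathbb A^r,\Theta}(W)-A(w). \tag{2}$$

For any log resolution $(Y',E')$ of $(X,\Delta)$, with retraction $\rho'$, we have
$$A_{X\times\mathbb A^r,\Theta}(W)=A(\rho'(w))+A_{Y'\times\mathbb A^r,\,E'\times\mathbb A^r+H}(W).$$
So $e(W)\ge0$. If $w\in\mathrm{QM}(Y,E)$ and $e(W)=0$, then $W$ is monomial on $Y\times\mathbb A^r$, and is therefore determined by $w$ and $\zeta$.

Let $\sigma_i=s_it^{b}\in\mathcal R$, where $b_j=l\,a_{v_j}(s_i)$. By linearity on $\tau$, equation (2) becomes
$$A_{\mathcal X,\mathcal B}(W)-W(\sigma_i)/l=a_w(s_i)-a_{v_\zeta}(s_i)+e(W). \tag{3}$$
We have $W(\sigma_i)\ge0$, and $S$ pins $v_\zeta$. Hence $A_{\mathcal X,\mathcal B}(W)\ge0$, and equality forces $w=v_\zeta$ and $e(W)=0$. We have proved:

> $(\ast)$ The pair $(\mathcal X,\mathcal B)$ is lc. For each $\zeta$ it has at most one lc place with $W(t_j)=\zeta_j$ for all $j$.

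It follows that $(\mathcal X,\Delta_{\mathcal X})$ is klt, so $\mathcal X$ is Cohen–Macaulay.

**Step 4: the central fibre.** Let $\eta$ be a generic point of the fibre $X_0=\bigcap\mathcal X_j$, of codimension $h\le r$. In $\mathcal O_{\mathcal X,\eta}$, the ideal $\mathfrak q=(t_1,\dots,t_r)$ is primary to the maximal ideal $\mathfrak m$. The pair $(\mathcal X,\Delta_{\mathcal X}+\mathfrak q^r)$ is lc, since $t_1\cdots t_r\in\mathfrak q^r$. Therefore its multiplier ideal satisfies
$$\mathfrak m\subset\mathcal J(\Delta_{\mathcal X};\mathfrak q^r)\subset\mathfrak q^{\,r-h+1},$$
where the second inclusion is Skoda's theorem [L, §9.6]. So $h=r$, and $t_1,\dots,t_r$ is a regular system of parameters at $\eta$. By log canonicity, $\Delta_{\mathcal X}$ does not contain $\eta$.

The monomial valuations $W_\zeta$ in these parameters are lc places. By $(\ast)$ there are no others. So $\eta$ is unique and $(\mathcal X,\mathcal B)$ is dlt. The fibre $X_0$ is Cohen–Macaulay, irreducible and generically reduced, hence integral, and it is the minimal lc centre.

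By dlt adjunction [K, §4.2], $X_0$ is normal and $(K_{\mathcal X}+\mathcal B)|_{X_0}=K_{X_0}+\Delta_0$ with $(X_0,\Delta_0)$ klt. This pair is log Fano by Step 3. The family is smooth at the smooth points of $X_0$, so $\Delta_0=\Delta_{\mathcal X}|_{X_0}$.

We now identify $(X_0,\Delta_0)$ with $(X_v,\Delta_v)$. At $W_\xi$, equation (2) reads
$$W_\xi(st^b)=v(s)-\big(mA(v)-\langle b,\xi\rangle\big).$$
So there is a homomorphism $\phi:\mathcal R\to\operatorname{gr}_vR$ sending $st^b$ to the class of $s$ at level $mA(v)-\langle b,\xi\rangle$. Its kernel is the ideal of $X_0$, because $W_\xi$ is centred at $\eta$ and the $\xi_j$ are $\mathbb Q$-independent.

For large divisible $m$, the space $H^0(X_0,\mathcal O(m))=\mathcal R_m/(t)\mathcal R_m$ has dimension at least $\operatorname{rank}_{\Bbbk[t]}\mathcal R_m=N_m$. So $\phi$ identifies it with $\operatorname{gr}_vR_m$. A graded domain with a finitely generated Veronese subring is finitely generated. Thus $\operatorname{gr}_vR$ is finitely generated and $X_v=X_0$.

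Let $D$ be a component of $\Delta$, with ideal $I$, and let $\mathcal D$ be the closure of $D\times\mathbb G_m^r$. The map $\phi$ sends the ideal of $\mathcal D$ into the initial ideal of $I$, so $D_v\le\mathcal D|_{X_0}$. Both divisors have degree $L^{n-1}\cdot D$: the first by comparing Hilbert functions, and the second by conservation of number. So they are equal, and $\Delta_v=\Delta_0$. This proves that $v$ is special.

Finally, let $T=\mathbb G_m^r$ act with weight $-b$ on $t^b$, so that $\xi_v=\xi$. Both $\sigma\mapsto\omega_\sigma^{-1}$ and the residue along $X_0$ are equivariant. So if $\phi(st^b)=\bar s$, then $\bar s$ has canonical weight $-b$, and $\langle-b,\xi\rangle=-m\,a_v(s)$.

**Step 5: proof of (a) and (b).** Note that $\sigma_i|_{X_0}=\bar s_i$.

For (a), take a log resolution of $(\mathcal X,\mathcal B+\sum\operatorname{div}\sigma_i)$ that is an isomorphism over $\eta$. Let $\mathcal X_j'$ and $X_0'$ be the strict transforms, and let the $F_k$ be the other components of the total snc divisor. Put $u_k=u(F_k|_{X_0'})$. By adjunction,
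$$A_{X_0,\Delta_0}(u)\ge\sum_k u_k\,A_{\mathcal X,\mathcal B}(F_k),\qquad u(\bar s_i)=\sum_k u_k\operatorname{ord}_{F_k}(\sigma_i).$$
Along the stratum through the centre of $u$, take the monomial valuation $W$ with weights
$$\varepsilon u_k\ \text{ on }F_k,\qquad \xi_j-\varepsilon\sum_ku_k\operatorname{ord}_{F_k}(t_j)\ \text{ on }\mathcal X'_j .$$
The latter weights are positive for small $\varepsilon$. Then $W(t_j)=\xi_j$, $W(\sigma_i)=\varepsilon u(\bar s_i)$, and $A_{\mathcal X,\mathcal B}(W)\le\varepsilon A_{X_0,\Delta_0}(u)$. Now (3) gives (a).

For (b), approximation from below lets us assume that the $c_i$ are rational. By inversion of adjunction [Ka], applied $r$ times, $(\mathcal X,\mathcal B+\sum c_i\operatorname{div}\sigma_i)$ is lc near $X_0$. By properness it is lc over a neighbourhood of $0\in\mathbb A^r$. Over $\mathbb G_m^r$ it is the product of $(X,\Delta+\sum c_i\operatorname{div}s_i)$ with $\mathbb G_m^r$, so the latter pair is lc. ∎

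## 4. Existence and uniqueness

**Proposition 6.** *For $m\gg0$, the function $\beta_m$ has a pinned minimizer $v_m$ on $\mathcal V$, and $v_m\in\mathcal V_C$.*

*Let $(s_i)$ be any $a_{v_m}$-orthogonal basis of $R_m$, and let $(p_i)$ be the probability vector proportional to $\big(g'(a_{v_m}(s_i))\big)$. Then:*

*(a) the pair $\big(X_{v_m},\Delta_{v_m}+\sum\frac{p_i}m\operatorname{div}\bar s_i\big)$ is lc;*

*(b) if $w\in\mathcal V_C$ and $(s_i)$ is also $a_w$-orthogonal, then*
$$\beta_m(w)-\beta_m(v_m)\ge\frac\kappa{N_m}\sum_i\big(a_w(s_i)-a_{v_m}(s_i)\big)^2 .$$

*Proof.* For a basis $\mathbf s$ of $R_m$, put $\beta_{\mathbf s}(w)=\frac1{N_m}\sum g(a_w(s_i))$. Take a log resolution $(Y,E)$ for $\mathbf s$. By (V1) and Lemma 3(a), the minimizers of $\beta_{\mathbf s}$ form a nonempty compact subset $\Sigma_{\mathbf s}$ of $\mathrm{QM}(Y,E)\cap\mathcal V_C$.

The minimum value depends only on which components $E_j$ meet and on the numbers $A(E_j)$ and $\operatorname{ord}_{E_j}(s_i)$. The bases of $R_m$ form a variety. By generic smoothness and Noetherian induction, the resolutions can be chosen so that only finitely many such data occur. Hence for some basis $\mathbf s$, every point of $\Sigma_{\mathbf s}$ minimizes $\beta_m$.

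A point $w\in\mathrm{QM}(Y,E)$ is determined by its values on the ideals of the strata. So it is determined by its values on finitely many rational functions, and hence by $a_w(f_1),\dots,a_w(f_h)$ for suitable fixed sections $f_j$. Choose $v_m\in\Sigma_{\mathbf s}$ minimizing $\sum_ja_w(f_j)$. If $a_w\le a_{v_m}$ on $\mathbf s$ and on the $f_j$, then $w\in\Sigma_{\mathbf s}$, so equality holds on every $f_j$, and $w=v_m$. Thus $v_m$ is pinned.

Now let $(s_i)$ be any $a_{v_m}$-orthogonal basis, and put $x_i=a_{v_m}(s_i)$. For $u\in\mathcal V(X_{v_m})$, minimality and Proposition 5(a) give
$$\sum g(x_i)\le\sum g\big(x_i+\varepsilon\,a_u(\bar s_i)\big)$$
for small $\varepsilon>0$. Differentiating gives $\sum p_i\,a_u(\bar s_i)\ge0$, which is (a).

By Proposition 5(b), $\sum p_i\,a_w(s_i)\ge0$ for all $w\in\mathcal V$. Also $\sum p_ix_i=0$, because $\lambda\mapsto\beta_m(\lambda v_m)$ is minimal at $\lambda=1$. Now put $y_i=a_w(s_i)$ and sum the inequalities
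$$g(y_i)\ge g(x_i)+g'(x_i)(y_i-x_i)+\kappa(y_i-x_i)^2 .$$
This gives (b). ∎

**Proof of part 1.** Put $\beta_*=\inf_{\mathcal V}\beta$. By minimality of $v_m$ and Lemma 3(b),
$$\limsup_m\beta_m(v_m)\le\beta_*\le\beta(v_m)\le\beta_m(v_m)+o(1).$$
So both $\beta_m(v_m)$ and $\beta(v_m)$ tend to $\beta_*$.

We claim that for $w,w'\in\mathcal V_C$,
$$\beta(w)+\beta(w')-2\beta_*\ \ge\ \frac{\kappa\theta}{64}\,d(w,w')^2. \tag{4}$$
Assume $d=d(w,w')>0$, and take $U\subset R_m$ from Lemma 2, say with $a_w-a_{w'}\ge d/4$ on $U$. In a common orthogonal basis for $w$ and $v_m$, let $P$ be the span of the vectors with $a_w-a_{v_m}<d/8$. Define $P'$ in the same way from $a_{v_m}-a_{w'}<d/8$.

By Lemma 1, $P\cap P'\cap U=0$, so $\operatorname{codim}P+\operatorname{codim}P'\ge\theta N_m$. Proposition 6(b) now gives
$$\beta_m(w)+\beta_m(w')-2\beta_m(v_m)\ge\kappa\theta(d/8)^2 .$$
Letting $m\to\infty$ proves (4).

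By (4), the sequence $(v_m)$ is Cauchy for $d$. In particular it converges pointwise on $\Bbbk(X)$ to a valuation $v$. The numbers $A(v_m)=\sup a_{v_m}$ converge, and by lower semicontinuity their limit is $A(v)+c$ with $c\ge0$. Thus $a_{v_m}\to a_v+c$ uniformly, and
$$\beta_*=\int g(A(v)+c-t)\,\mathrm{DH}_{\mathcal F_v}(dt)\ge\beta(v)\ge\beta_* .$$
Since $g$ is strictly increasing, $c=0$. So
$$\beta(v)=\beta_*,\qquad d(v_m,v)\to0 .$$
By Lemma 4, $\mathbf H^g(\mathcal F_v)\le\log\beta_*\le\mathbf H^g(\mathcal F)$ for every filtration $\mathcal F$. Hence $\mathcal F_v$ is a minimizer.

Let $\mathcal F$ be any minimizer. Lemma 4 gives $w_\varepsilon$ with $a_{w_\varepsilon}\le a_{\mathcal F}+\varepsilon$. Then $\beta(w_\varepsilon)\to\beta_*$ as $\varepsilon\to0$, so $d(w_\varepsilon,v)\to0$ by Lemma 3(a) and (4). Thus $a_v\le a_{\mathcal F}$.

Since $\beta_m(a_{\mathcal F})-\beta_m(a_v)\to0$ and $g'>0$, the mean of $|a_{\mathcal F}-a_v|$ over a common orthogonal basis tends to $0$. This says that $\mathcal F$ is equivalent to a shift of $\mathcal F_v$. If $\mathcal F=\mathcal F_w$ for a valuation $w$, then Lemmas 1 and 2 force $a_{\mathcal F}=a_v$, and so $w=v$. ∎

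## 5. The minimizer is pinned

Let $v$ be the minimizer, and put $B=\operatorname{gr}_vR$.

**Lemma 7.** *For some $k$, the space $B_k$ contains $n+1$ algebraically independent elements.*

*Proof.* We first prove this for $B'=\operatorname{gr}_{v_m}R$, with $k$ independent of $m\gg0$.

Fix $k$, take $m\gg0$, and let $f\in R_k$ be a section. Extend an $a_{v_m}$-orthogonal basis of $f^{m/(2k)}R_{m/2}$ to one of $R_m$. In Proposition 6(a) we have $p_i\ge\gamma/(\gamma'N_m)$, and $N_{m/2}\ge3^{-n}N_m$. Therefore
$$\Big(X_{v_m},\ \Delta_{v_m}+\frac ck\operatorname{div}\bar f\Big)\ \text{ is lc},\qquad c=\frac{\gamma}{2\cdot3^n\gamma'} .$$
This holds for every torus eigenvector $\bar f\in B'_k$. The locus in $\mathbb P(B'_k)$ where it fails is closed, by semicontinuity of log canonical thresholds. That locus is torus-invariant and has no fixed point, so it is empty. Hence every nonzero element of $B'_k$ has multiplicity at most $nk/c$ at every smooth point of $X_{v_m}$.

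Let $Z$ be the image of the rational map given by $B'_k$, and let $z\in Z$ be a general point. The multiplicity bound shows that $B'_k$ injects into $\mathcal O_{Z,z}/\mathfrak m_z^{\lfloor nk/c\rfloor+1}$. So
$$N_k\le(nk/c+1)^{\dim Z}.$$
Fix $k$ with $N_k>(nk/c+1)^{n-1}$. Then $\dim Z=n$. So for each $m\gg0$ there are $f_0,\dots,f_n\in R_k$ whose $v_m$-initial forms are algebraically independent.

Suppose that $\Bbbk[B_k]$ has transcendence degree at most $n$. Then for some $j$, its part of degree $jk$ has dimension less than $\binom{j+n}n$. The norm $a_v$ takes finitely many values on $R_{jk}$, and $d(v_m,v)\to0$. So for $m\gg0$ and all sections $s,s'\in R_{jk}$,
$$a_v(s)<a_v(s')\ \Longrightarrow\ a_{v_m}(s)<a_{v_m}(s').$$
It follows that every $a_{v_m}$-orthogonal family in $R_{jk}$ is $a_v$-orthogonal. In particular, the $\binom{j+n}n$ monomials of degree $j$ in $f_0,\dots,f_n$ have linearly independent $v$-initial forms. These lie in $\Bbbk[B_k]$, a contradiction. ∎

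**Lemma 8.** *For every $\delta>0$, there are finitely many sections whose initial forms generate a subalgebra $B'\subset B$ with $\dim B'_m\ge(1-\delta)N_m$ for $m\gg0$.*

*Proof.* This is the usual Fujita approximation argument. By Lemma 7, the domain $B$ contains a graded polynomial ring in $n+1$ variables. It has finite rank over this ring, since $\dim B_m=O(m^n)$. So its degree zero fractions form a finitely generated field of transcendence degree $n$.

Choose a flag valuation $\nu$ of this field onto $\mathbb Z^n$. Extend it to homogeneous elements by giving the value $0$ to one homogeneous fraction of degree $l_0$. The semigroup
$$\Lambda=\{(m,\nu(f)):f\in B_m\setminus0\}$$
generates the group $l_0\mathbb Z\times\mathbb Z^n$, and $\#\Lambda_m=N_m$.

Let $\Lambda'\subset\Lambda$ be a subsemigroup generating the same group, and let $O(\Lambda')$ be the closed convex hull of $\bigcup_{m>0}\frac1m\Lambda'_m$. If $O(\Lambda')$ is bounded, then $\#\Lambda'_m\sim\operatorname{vol}(O(\Lambda'))\,m^n$ by [KK, §1].

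Exhaust $\Lambda$ by finitely generated such $\Lambda'$. Their volumes are at most $\lim N_m/m^n$ and increase to $\operatorname{vol}O(\Lambda)$. So the convex set $O(\Lambda)$ has finite positive volume, and is therefore bounded. The counting formula then applies to $\Lambda$ too. Hence some finitely generated $\Lambda'$ has $\#\Lambda'_m\ge(1-\delta)N_m$ for $m\gg0$. Choose elements of $B$ realizing its generators, and write each as a finite sum of initial forms. These initial forms generate the required subalgebra. ∎

**Proof of part 2.** Put $\delta=\gamma\theta/(8\gamma')$. Let $S$ be the finite set given by Lemma 8, enlarged so that it has no common zero. We show that $S$ pins $v$.

Suppose that $a_w\le a_v$ on $S$ and that $d=d(v,w)>0$. Taking maxima over $S$ gives $A(w)\le A(v)$, so $w\in\mathcal V_C$.

The inequality $a_w\le a_v$ holds on all monomials in $S$. Choose monomials whose initial forms are a basis of $B'_m$. They are $a_v$-orthogonal, so $a_w\le a_v$ on their span $U'$, and $\dim U'\ge(1-\delta)N_m$.

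Since $\delta<\theta$, the subspace $U$ of Lemma 2 meets $U'$ nontrivially. So the inequality that holds on $U$ is $a_v-a_w\ge d/4$. By Lemma 1, in a common orthogonal basis for $v$ and $w$:

- at least $\theta N_m$ vectors have $a_w\le a_v-d/4$;
- at most $\delta N_m$ vectors have $a_w>a_v$, and these have $a_w\le a_v+d$.

Therefore
$$\beta_m(w)-\beta_m(v)\le\gamma'\delta d-\gamma\theta d/4=-\gamma\theta d/8 .$$
Letting $m\to\infty$ contradicts the minimality of $v$. So $v$ is pinned, and it is special by Proposition 5. ∎

## 6. Stability of the central fibre

**Proof of part 3.** Apply parts 1 and 2 to the log Fano pair $(X_v,\Delta_v)$. Let $u$ be its minimizer, and write $\beta^0$ and $\beta^0_m$ for its functionals. We first show that $\beta^0(u)\ge\beta(v)$. Passing to a Veronese subring, we may take $B$ to be the anticanonical ring of $(X_v,\Delta_v)$.

By uniqueness, $u$ is $T$-invariant. So $\operatorname{gr}_uB$ is generated by the $u$-initial forms of finitely many eigenvectors $\bar s_1,\dots,\bar s_q$. Apply Proposition 5(a) and rescale the resulting valuation by $1/(1+\varepsilon)$. We obtain $w\in\mathcal V(X)$ and $\lambda\in(0,1)$ with
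$$a_w(s)\le(1-\lambda)\,a_v(s)+\lambda\,a_u(\bar s)$$
for $s=s_i$, and hence for every monomial $s$ in the $s_i$.

Choose monomials whose images in $\operatorname{gr}_uB_m$ form a basis. They are an $a_v$-orthogonal basis of $R_m$, and their $v$-initial forms are an $a_u$-orthogonal basis of $B_m$. Since $g$ is increasing and convex,
$$\beta_m(w)\le(1-\lambda)\beta_m(v)+\lambda\beta^0_m(u).$$
Let $m\to\infty$. As $\beta(w)\ge\beta(v)$, we get $\beta^0(u)\ge\beta(v)$.

Now let $\mathcal G$ be a $T$-invariant filtration of $B$. For $\varepsilon>0$, let $\mathcal G_\varepsilon$ be the twist of $\varepsilon\mathcal G$ by $\xi_v$. It gives an eigenvector $f$ of weight $\alpha$ the order $\langle\alpha,\xi_v\rangle+\varepsilon\operatorname{ord}_{\mathcal G}(f)$. The slope $\mu$ is homogeneous and invariant under twists [X, Lemma 6.24], so $\mu(\mathcal G_\varepsilon)=\varepsilon\mu(\mathcal G)$. Hence
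$$\int g\big(-x+\varepsilon(\mu(\mathcal G)-y)\big)\,\mathrm{DH}_{\xi_v,\mathcal G}
=e^{\mathbf H^g(\mathcal G_\varepsilon)}\ \ge\ \beta^0(u)\ \ge\ \beta(v)=\int g(-x)\,\mathrm{DH}_{\xi_v,\mathcal G}.$$
The last equality is the weight formula in Proposition 5. Differentiating at $\varepsilon=0$ gives (1). ∎

**Proof of part 4.** We use the following prior result, in the form stated and used in [W, §1].

> Let a log Fano pair with a torus action be $g_0$-weighted K-semistable, where $g_0$ is a smooth positive function on the moment polytope. Then it has a unique $g_0$-weighted K-polystable special degeneration [HL2, Theorem 1.3]. That degeneration is reduced uniformly stable [BLXZ, Theorem 1.3], and so over $\mathbb C$ it admits a $g_0$-soliton [HL1, Theorem 1.7].

The first two of these theorems are worded for exponential weights. We use them for general weights exactly as [W] does, and do not reprove them. By part 3, the result applies to $(X_v,\Delta_v)$ with $g_0(\alpha)=g'(-\langle\alpha,\xi_v\rangle)$. ∎
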